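\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The Erd\H{o}s--Kleitman Problem\\ for All but Finitely Many Matching Sizes}
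\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the largest number of subsets of an $n$-set no $s$ of which are pairwise disjoint.
We determine $e(n,s)$ for every $n$ as soon as $s$ exceeds an absolute constant.
With $m=\lfloor n/s\rfloor$, the maximum is attained by one of $m+2$ explicit weighted families, and for $m\ge3$ there are no other extremal families.
This proves a conjecture of Chi and Wang, and the conjecture of Frankl and Kupavskii on weighted families, for all but finitely many $s$.
The formula was previously known for $s$ large in terms of $n/s$, a condition that covers only finitely many $n$ for each $s$.
The proof rests on matching lemmas whose constants do not depend on the uniformity, and on a sharp inequality for infinitely divisible distributions.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\nu(\F)$ be the largest number of pairwise disjoint members of a family $\F$.
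We call $s$ pairwise disjoint sets an \emph{$s$-matching}.
The Erd\H{o}s--Kleitman problem asks for
\[
 e(n,s)\coloneqq\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\},\qquad n\ge s\ge2.
\]
We always write $n=ms+c=(m+1)s-\ell$ with $0\le c<s$.
Kleitman \cite{Kleitman} settled the residues $c=0$ and $c=s-1$ in 1968.
The residue $c=s-2$ was settled by Quinn \cite{Quinn} for $s=3$, and by Frankl and Kupavskii \cite{FK17,FK19} for $s\ge4$.

The candidates for the general answer are
\begin{align*}
 \cP&\coloneqq\{A\subseteq[n]:|A|+|A\cap[\ell-1]|\ge m+1\},\\
 \Q_k&\coloneqq\{A\subseteq[n]:(k-1)|A|+|A\cap[n-kc-1]|\ge km\},\qquad1\le k\le m+1.
\end{align*}
Each is a \emph{weighted family}: it consists of the sets whose weight reaches a threshold, and the total weight is less than $s$ times that threshold.
Indeed, the total weights are $(m+1)s-1$ and $kms-1$.
So none of them contains an $s$-matching.
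Frankl and Kupavskii \cite{FK17} introduced $\cP$ and conjectured that some weighted family is always extremal.
The families $\Q_1,\Q_2,\Q_m,\Q_{m+1}$ are called $\mathcal W,\mathcal Q,\mathcal R,\cP'$ in \cite{CW2}.
The full list is due to Chi and Wang \cite{CW3}, and $\Q_k$ is the family $\mathcal H^{k-1}$ of \cite{CKSW}.

\begin{conjecture}[Chi and Wang \cite{CW3}]\label{conj}
For all $n\ge s\ge2$,
\begin{equation}\label{eq:formula}
 e(n,s)=\max\{|\cP|,|\Q_1|,\ldots,|\Q_{m+1}|\}.
\end{equation}
\end{conjecture}

The formula is known for $m=1$ \cite{Kleitman,FK17}, for $m=2$ \cite{KS1}, and for $s\ge(m+3)\ell+3$ \cite{FK17}.
For fixed $m$ and large $s$, various ranges of $c$ were treated by Kupavskii and Sokolov \cite{KS2,KS3} and by Chi and Wang \cite{CW1,CW2,CW3}.
This line of work led to the following theorem.

\begin{theorem}[Chi, Kupavskii, Sokolov and Wang \cite{CKSW}]\label{thm:CKSW}
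For every $m\ge3$ there is $s_0(m)$ such that, for $s\ge s_0(m)$ and $0\le c<s$, formula \eqref{eq:formula} holds and every extremal family is isomorphic to a candidate.
\end{theorem}

For a given $s$, the results above reach only finitely many $n$ outside the three classical residues.
As far as we know, there was no $s\ge4$ for which $e(n,s)$ had been found for all $n$.
Our main theorem removes the dependence on $m$.

\begin{theorem}\label{thm:main}
There is an absolute constant $s_0$ such that \eqref{eq:formula} holds for all $s\ge s_0$ and all $n\ge s$.
If moreover $m\ge3$, then every extremal family is isomorphic to one of $\cP,\Q_1,\ldots,\Q_{m+1}$.
\end{theorem}

Thus Conjecture~\ref{conj} and the conjecture on weighted families hold for all but finitely many $s$.
Our proof uses compactness and gives no numerical value for $s_0$, and it leaves both conjectures open for $s<s_0$.

We can also locate the point at which $\cP$ takes over.
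It stops depending on $m$, to first order, once $m$ passes $\log s/\log\log s$.
Put $\lambda_*\coloneqq-\log(1-1/e)=0.4586\ldots$.

\begin{corollary}\label{cor:transition}
Let $\eps>0$, let $s$ and $m$ be large in terms of $\eps$, and put $K=\min\{m,\log s/\log\log s\}$.
If $c\ge(\lambda_*+\eps)s/K$, then $\cP$ is the only extremal family up to isomorphism.
If $c\le(\lambda_*-\eps)s/K$, then $\cP$ is not extremal.
\end{corollary}

Near this transition the $m$th layer poses the uniform Erd\H{o}s matching problem, whose link with tail probabilities was developed in \cite{AFHRS}.
Chi, Sun and Wang \cite{CSW} solved the relevant tail problem for each fixed number of summands.
We need the extremal distributions when the number of summands tends to infinity, and we obtain them from the next inequality.
Write $\Pi_\alpha$ for a Poisson variable of mean $\alpha$, and $X_\pm=\max\{\pm X,0\}$.

\begin{theorem}\label{thm:ID}
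Let $J\ge0$, and let $X$ be an integrable, infinitely divisible random variable whose L\'evy measure is supported on $[-J,\infty)$.
If $u=\PP(X<0)\in(0,1)$, then
\[
 \E X_+\ge\frac{u-1-\log u}{u}\,\bigl(\E X_-+J\log(1-u)\bigr).
\]
If equality holds and $\E X_+>0$, then $J=0$ and $X$ has the law of $r(\Pi_{-\log u}-1)$ for some $r>0$.
\end{theorem}

Theorem~\ref{thm:CKSW} lets us assume that $m\to\infty$.
Since $m$ may be arbitrarily large compared with $s$, deleting one set can destroy all members of a dense family, so the usual greedy and counting arguments fail.
We instead delete sets in such a way that prescribed densities in the remaining ground set are preserved.
When this becomes impossible, the family lies essentially in a half-space, and Theorem~\ref{thm:ID} identifies the half-space.
Two exact local arguments finish the proof.

Section~\ref{sec:tools} contains the matching lemmas, and Section~\ref{sec:ID} proves Theorem~\ref{thm:ID}.
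Section~\ref{sec:setup} prepares the comparison with the candidates.
Theorem~\ref{thm:main} and Corollary~\ref{cor:transition} are proved in Sections~\ref{sec:main} and~\ref{sec:cor}.
Two elementary computations are left to the appendix.

\section{Definitions and lemmas}\label{sec:tools}

For a function $f$ on $r$-sets, its \emph{density} $d_W(f)$ in a set $W$ is its average over $\binom Wr$.
The \emph{degree} of $v\in W$ is the average of $f$ over the $r$-subsets of $W$ containing $v$.
Uniform families are identified with their indicators.
Random sets, and random tuples of disjoint sets of prescribed sizes, are uniformly distributed.
We write $C+v$ for $C\cup\{v\}$, and $g(A)=\sum_{v\in A}g_v$ for vertex weights $g_v$.
Implied constants never depend on uniformities.

\begin{lemma}\label{lem:var}
Let $|W|=N\ge q+r$, let $f:\binom Wr\to[0,1]$ have density $b$, and let $A$ be a random $q$-subset of $W$.
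Put $\rho^2=qr/((N-q)(N-r))$.
\begin{enumerate}
\item The variable $d_{W\setminus A}(f)$ has mean $b$ and variance at most $\rho^2b$.
The same holds for a function on a product of two such layers, with independent deletions and the larger of the two values of $\rho$.
\item If $q,r\le2N/3$ and all degrees are at most $\zeta$, then the variance is $O(\rho^2(\sqrt\zeta+\rho^2)b)$.
\item If $q,r\le N/t$ with $t\ge2$, then $d_{W\setminus A}(f)-b=g(A)+R(A)$, where $g(W)=0$ and $\E g(A)^4+\E R(A)^2=O(t^{-4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the orthogonal decomposition $f=\sum_jf_j$, in which level $j$ is spanned by the products $\chi$ of $j$ differences $x_a-x_{a'}$ over disjoint pairs of vertices (see \cite{Filmus}).
On $r$-sets we have $\E\chi^2=2^j(r)_j(N-r)_j/(N)_{2j}$ and $d_{W\setminus A}(\chi)=(-1)^j\chi(A)(r)_j/(N-q)_j$, where $(\cdot)_j$ is the falling factorial.
So our operator maps level $j$ to level $j$ and multiplies squared norms by
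\[
 \frac{(q)_j(r)_j}{(N-q)_j(N-r)_j}\le\rho^{2j}.
\]
This gives (i), the product case following by taking tensor products.

We have $f_1(C)=\sum_{v\in C}a_v$ with $a_v=\frac{N-1}{N-r}(\deg v-b)$, so $|a_v|\le3\zeta$.
Put $I=\E f_1^2$.
Hoeffding's comparison with independent sampling \cite[Theorem~4]{Hoeffding} gives $\E f_1^4=O(I^2+\zeta^2I)$.
Since $I=\E ff_1\le b^{3/4}(\E f_1^4)^{1/4}$, and we may assume $b\le\zeta\le1$, we get $I=O(b^{3/2}+\zeta^{2/3}b)=O(\sqrt\zeta\,b)$.
The variance is at most $\rho^2I+\rho^4b$, which proves (ii).
For (iii), take $g_v=-ra_v/(N-q)=O(1/t)$.
Then $\E g(A)^2\le\rho^2$ and $\E R(A)^2\le\rho^4$, and the same fourth moment bound applies.
\end{proof}

\begin{lemma}\label{lem:PM}
There is an absolute constant $\eps_0\in(0,1)$ with the following property.
If $r,t\ge1$, $|W|\ge rt$, and $\cL\subseteq\binom W{r-1}$ has density at least $1-\eps_0$, then $W$ contains $t$ disjoint $r$-sets, each containing a member of $\cL$.
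\end{lemma}

\begin{proof}
By averaging we may assume $|W|=rt$.
Let $t_1$ be a large constant and $\eps_0=t_1^{-2}$.
Let $\mathcal B$ consist of the $r$-sets containing no member of $\cL$.
For a piece $W'\subseteq W$ of size $rt'$, put $z=1-d_{W'}(\cL)$ and $b=d_{W'}(\mathcal B)\le z$.
If $t'>2t_1$, split $W'$ at random into pieces of sizes $r\lfloor t'/2\rfloor$ and $r\lceil t'/2\rceil$.
The degrees of $\mathcal B$ in $W'$ are at most $2z$.
By Lemma~\ref{lem:var} and Chebyshev's inequality, for some split both new pieces satisfy
\[
 z_{\rm new}\le z+O(t'^{-1/2}),\qquad
 \sqrt{b_{\rm new}}\le\sqrt b+O(z^{1/4}t'^{-1/2}+t'^{-1}).
\]
Start from $W$ and repeat until all pieces have $t'\le2t_1$.
Sizes decrease geometrically, so $z=O(t_1^{-1/2})$ throughout, and the final pieces have $\sqrt b=O(t_1^{-5/8})$.
Hence $t'b<1$, and a random partition of a final piece into $r$-sets avoids $\mathcal B$ with positive probability.
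\end{proof}

The next lemma follows from a Brascamp--Lieb inequality for permutations \cite{CLL,BCLM}, whose semigroup proof we recall.
A related concentration inequality appears in \cite{FK22}.

\begin{lemma}\label{lem:conc}
Let $\G\subseteq\binom Vr$ have density $b$, and let $Z$ count the members of $\G$ among $q$ random disjoint $r$-subsets of $V$.
Then $\E e^{\theta Z}\le(1-b+be^{2\theta})^{q/2}$ for all real $\theta$.
Consequently, a random set $W\subseteq V$ of a given size at least $qr$ satisfies
\[
 \PP(|d_W(\G)-b|\ge\eps)\le2e^{-\eps^2q},\qquad
 \PP(d_W(\G)\ge\eps)\le(eb/\eps)^{\eps q/2}.
\]
\end{lemma}

\begin{proof}
Regard the sets $A_1,\ldots,A_q$ as blocks of a random ordering of $V$.
Let $L=\sum_\pi(\pi-\mathrm{id})$, summed over transpositions of positions.
Put $u_i=e^{\tau L}\exp(2\theta\mathbf1_\G(A_i))$ and $F=\prod_i\sqrt{u_i}$.
Each $u_i$ depends only on $A_i$, so a transposition changes at most two of them.
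The AM--GM inequality gives
\[
 \partial_\tau F=\frac F2\sum_\pi\sum_i\Bigl(\frac{\pi u_i}{u_i}-1\Bigr)\ge LF.
\]
Thus $\E F$ is nondecreasing, and comparing $\tau=0$ with $\tau\to\infty$ proves the first assertion.
If the $A_i$ are sampled inside $W$, then $qd_W(\G)=\E(Z\mid W)$.
Jensen's inequality and Chernoff's method give the rest.
\end{proof}

\begin{lemma}\label{lem:select}
Fix $\eta,\eps>0$, let $S\to\infty$, and let $|V|\ge rS/2$, where $r\ge1$ may vary.
All families below are uniform families on $V$ of uniformity at most $r$.
Let $\G_1,\ldots,\G_p$ have density at least $\eta$, where $p=o(S)$.
Let $C_1,\ldots,C_q$, with $0\le q=O(S)$, be random disjoint subsets of $V$ of total size at most $(1-\eta)|V|$.
There is a random procedure which, with probability $1-e^{-\Omega(S)}$, finds disjoint sets $A_i\in\G_i$ avoiding all $C_j$.
Put $V'=V\setminus\bigcup_iA_i$.
For any family $\Z$ given in advance, the following also hold with probability $1-e^{-\Omega(S)}$.
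\begin{enumerate}
\item $|d_{V'}(\Z)-d_V(\Z)|\le\eps$.
\item If $d_V(\Z)=o(1)$, then $\Z$ has density at most $\eps$ in $V'\setminus\bigcup_{j\in I}C_j$ for every $I\subseteq[q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
At step $i$, stop if $\G_i$ has density below $\eta/2$ in the set of vertices not yet used by the $C_j$ or the earlier $A$'s.
Otherwise choose a uniform member $A_i$ of $\G_i$ there.
The probability of any history is at most $(2/\eta)^p=e^{o(S)}$ times its probability for random disjoint sets of the same sizes.
For the latter distribution, each set in which we measure a density is random and has size at least $\eta|V|/2$.
By Lemma~\ref{lem:conc}, stopping and the failure of (i) then have probability $e^{-\Omega(S)}$.
The failure of (ii) for one $I$ has probability $(o(1))^{\Omega(S)}$, which absorbs the $2^q$ choices of $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ID}}\label{sec:ID}

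Let $h(u)=(u-1-\log u)/u$.
For $X$ as in the theorem, let $\mathsf L$ be its L\'evy measure and $\sigma^2$ its Gaussian coefficient, and write
\[
 p=1-u,\quad\alpha=-\log u,\quad h=h(u),\quad w=\E X_-,\quad z=w+J\log p,\quad\Lambda(X)=\E X_+-hz.
\]
We have $uh=\alpha-p$, $u\alpha<p$ and $h'(u)=-\alpha/u^2$.
In particular, $h$ is decreasing and strictly convex, with $h(1)=0$ and $h(1/e)=1$.

We study minimizers of $\Lambda$.
The use of $\Var(X\mid X<0)$ below is adapted from Ling's proof of Samuels' conjecture \cite{Ling}, in the simplified form of \cite{HN,MS}.
The new step is the removal of negative jumps.

\begin{lemma}\label{lem:minimizer}
Suppose that $z>0$ and $\Lambda(X)\le0$.
Suppose also that $\Lambda$, where defined, cannot be decreased by subtracting a positive constant from $X$, or by deleting a compound Poisson summand with L\'evy measure at most $\mathsf L$.
Then $J=0$, $\Lambda(X)=0$, and $X$ has the law of $r(\Pi_\alpha-1)$ for some $r>0$.
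\end{lemma}

\begin{proof}
Let $u_x=\PP(X+x<0)$, $w_x=\E(X+x)_-$ and $\eta_x=w_x-w+xu$.
Then
\[
 0\le\eta_x\le|x||u_x-u|,\qquad\E(X+x)_+-\E X_+=xp+\eta_x.
\]
Let $\mathsf L'\le\mathsf L$ have compact support away from $0$.
Deleting the summand with measure $t\mathsf L'$ changes $\E\varphi(X)$ by $-t\int\E[\varphi(X+x)-\varphi(X)]\,\mathsf L'(dx)+O(t^2)$, for every $\varphi$ of linear growth.
Hence, for $\mathsf L$-almost every $x$,
\begin{equation}\label{eq:first-order}
 \alpha x+(1-h)\eta_x+B(u_x-u)\le0,\qquad B\coloneqq\frac{z\alpha}{u^2}+\frac{Jh}p.
\end{equation}

\begin{claim}\label{clm:negative}
If $-J\le x<0$ and \eqref{eq:first-order} holds, then $u_x<1$ and $\Lambda(X+x)<\Lambda(X)$.
\end{claim}

The claim is verified in the appendix.
It shows that $\mathsf L$ is concentrated on $(0,\infty)$.
Put $r=w/u$.
Then
\[
 r-\frac{uB}\alpha=J\chi,\qquad\chi\coloneqq-\frac{\log p}u-\frac1p+\frac1\alpha>0,
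\]
because $-\log p>u$ and $1/\alpha>1/p-1$.
For $x>0$, inequality \eqref{eq:first-order} and the identity $u(1-h)=1-\alpha$ give
\begin{equation}\label{eq:positive}
 w_x-ru_x=\eta_x-xu+r(u-u_x)\ge J\chi(u-u_x)+\eta_x/\alpha\ge0.
\end{equation}
If $\sigma>0$, then $X$ has a smooth density $f$.
Subtracting a small constant shows that $\alpha\le Bf(0)$, and hence $rf(0)\ge u$.

For bounded Lipschitz $\varphi$ we have the covariance identity (see \cite[Chapter~3]{AH})
\[
 \Cov(X,\varphi(X))=\sigma^2\E\varphi'(X)+\int x\,\E[\varphi(X+x)-\varphi(X)]\,\mathsf L(dx).
\]
By monotone convergence it holds for $\varphi(y)=y_-$, as $X_-$ has all moments.
Approximating $\mathbf1_{\{y\ge0\}}$ by nondecreasing piecewise linear functions and using Fatou's lemma, it holds for this indicator with $\ge$ in place of equality.
Therefore
\[
 -u\Var(X\mid X<0)=\Cov(X,X_-+r\mathbf1_{\{X\ge0\}})
 \ge\sigma^2(rf(0)-u)+\int x(w_x-ru_x)\,\mathsf L(dx)\ge0,
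\]
where the Gaussian term is absent if $\sigma=0$.
So all terms vanish, and $-r$ is the only negative value of $X$.
An infinitely divisible law with an atom at its minimum is a translated compound Poisson law.
Thus $X+r$ is compound Poisson with total intensity $\alpha$ and jumps at least $r$.
Now $u_x=0$ on the support of $\mathsf L$, so \eqref{eq:positive} forces $J=0$.
Finally, $\Lambda(X)=\int(x-r)\,\mathsf L(dx)$, so all jumps equal $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ID}]
First let $X$ be the sum of a nondegenerate Gaussian and finitely many multiples of Poisson variables, all independent.
Consider the variables obtained by lowering the Poisson intensities and subtracting a constant $t\ge0$.
On this class $\Lambda$ is continuous, and $\Lambda\ge-hw\to0$ uniformly as $t\to\infty$.
If $\Lambda(X)<0$, a negative minimum is therefore attained, contrary to Lemma~\ref{lem:minimizer}.

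A general $X$ is an $L^1$-limit of such variables: discard the compensated small jumps and the very large jumps, round the others upwards to a grid, and add a small Gaussian.
So the inequality holds for $X+t$ when $t>0$ is small and $-t$ is not an atom of $X$.
Let $t\downarrow0$.
If equality holds and $\E X_+>0$, then $z>0$ and $X$ is a global minimizer, so Lemma~\ref{lem:minimizer} applies.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $X$ be integrable and infinitely divisible, with L\'evy measure supported on $[-J,\infty)$, where $J\ge0$.
If $\E X\le-\lambda_*J$, $\PP(X>0)>0$ and $\PP(X<0)\le1/e$, then $J=0$ and $X$ has the law of $r(\Pi_1-1)$ for some $r>0$.
\end{corollary}

\begin{proof}
Here $0<u\le1/e$, so $h\ge1$ and $z\ge\E X_+-\E X-\lambda_*J\ge\E X_+>0$.
Hence equality holds in Theorem~\ref{thm:ID}, and $h=1$.
\end{proof}

\section{Comparison setup}\label{sec:setup}

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member.
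Consider a sequence of instances with $s\to\infty$ and $m\to\infty$, at arbitrary relative rates.
In each, let $\F$ be an extremal family that is shifted and closed under taking supersets.
We pass to subsequences freely.
The main part of the proof is the following statement.

\begin{proposition}\label{prop:main}
Along a subsequence, either $\F=\cP$, or $c=o(s)$ and $\F=\Q_k$ for some $k$.
\end{proposition}

Let $\Y=2^{[n]}\setminus\F$, and use subscripts to select layers.
Let $\F_r(B)$ be the family of sets $C$ disjoint from $B$ with $B\cup C\in\F_r$.
By shiftedness, its density in a set $W$ disjoint from $B$ does not decrease when the largest elements of $W$ are deleted.

Given $N$, put $U=[n-N]$ and $T=[n]\setminus U$.
A set has \emph{type} $(i,j)$ if it has $m+i$ elements, exactly $j$ of which are in $T$.
The number of such sets is
\[
 w_{i,j}=w_{i,j}(N)=\binom Nj\binom{n-N}{m+i-j}.
\]
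Let $y_{i,j}$ be the proportion of them that lie in $\Y$.
It is nondecreasing in $j$, and empty types are ignored.
Given also $k$, put $M_i=w_{i,ik+1}$ and $\widetilde M_i=\sum_{j>ik}w_{i,j}$.
Finally, let
\begin{gather*}
 \omega=\frac1s\binom nm,\qquad\Phi(N)=\binom nm-\binom{n-N}m,\qquad N_k=kc+1,\\
 E_k=w_{1,k+1}(N_k),\qquad H_k=\sum_{i\ge1}\sum_{j>ik}w_{i,j}(N_k),\qquad
 Y=|\Y_m|+|\Y_{>m}|-|\F_{<m}|.
\end{gather*}
There are $O(\omega)$ sets of size less than $m$.
For $N\le s$ we have $\Phi(N)=(1-e^{-N/s}+o(1))\binom nm$, and the increments of $\Phi$ are $\Theta(\omega)$.
Comparing $\F$ with $\cP$ and $\Q_k$ gives
\begin{equation}\label{eq:extremal}
 Y\le(e^{-\ell/s}+o(1))\binom nm,\qquad Y\le\Phi(N_k)+H_k\quad(1\le k\le m+1).
\end{equation}
Note that $E_{m+1}=H_{m+1}=0$.
The following estimates are proved in the appendix.

\begin{lemma}\label{lem:est}
Let $1\le N,N'\le s$.
\begin{enumerate}
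\item If $j\ge i\ge0$, then $w_{i,j+1}\le(1+o(1))\frac N{(j+1)s}w_{i,j}$.
\item If $0\le i\le j\le\min\{N,N'\}/2$, then
\[
 w_{i,j}(N')=w_{i,j}(N)\,(N'/N)^j\exp O\bigl(|N'-N|(1/s+j^2/(NN'))\bigr).
\]
\item If $k\ge2$ and $i\ge1$, then $M_{i+1}\le\frac6{(2i+2)(2i+3)}\cdot\frac{M_1}{M_0}M_i$.
\item If $c\to\infty$, $c=o(s)$, $1\le k\le m+1$ and $N_k\le0.6s$, then $E_{k+1}=O(c/s)E_k$ and $Y\le\Phi(N_k)+O(E_k)$.
\end{enumerate}
\end{lemma}

When $N/k=o(s)$, part (i) gives $M_1=o(w_{1,k})$ and $\widetilde M_i=(1+o(1))M_i$ uniformly for $i\ge1$.

From now on $N\le s/2$.
For $\theta\in\{0.01,0.99\}$, call $B\subseteq T$ \emph{$\theta$-good} if $d_U(\F_{m+1}(B))\ge\theta$.
This property passes to subsets, and survives replacing an element by a smaller element of $T$.
We abbreviate $0.01$-good to \emph{good}.

Every singleton $\{v\}\subseteq T$ is good.
Otherwise $d_{[n]}(\F_m)\le d_U(\F_m)\le d_U(\F_{m+1}(v))<0.01$, so that $|\Y_m|+|\Y_{m+1}|\ge0.99(1+e^{-1/2}-o(1))\binom nm$, contrary to \eqref{eq:extremal}.

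\begin{lemma}\label{lem:cover}
Let $1\le k\le m+1$ and $S=N/k\to\infty$.
Suppose that all singletons of $T$ are $\theta$-good, and that $\Gamma\coloneqq\sum_{j=1}^ky_{1,j}w_{1,j}=o(w_{1,k})$.
Then there are an initial segment $T'$ of $T$ of size $(1-o(1))N$ and an integer
\[
 0\le u\le\frac{1.05}{1-\theta}\cdot\frac{S\Gamma}{w_{1,k}}=o(S)
\]
with the following property.
Fix $\eta>0$, and let $C_1,\ldots,C_q$, with $0\le q=O(S)$, be random disjoint subsets of $T'$ of total size at most $(1-\eta)|T'|$.
With probability $1-e^{-\Omega(S)}$, every set $T''=T\setminus\bigcup_{j\in I}C_j$ with $I\subseteq[q]$ can be partitioned into at most $\lceil(|T''|+u)/k\rceil$ $\theta$-good sets.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:est}(i), $jw_{1,j}$ decreases for $j\ge1$.
Hence $\Delta\coloneqq\sum_{j=1}^kNy_{1,j}/j\le S\Gamma/w_{1,k}$.
Choose a nonempty final segment $T^*$ of $T$ with $\Delta=o(|T^*|)$ and $|T^*|=o(S)$, and put $T'=T\setminus T^*$.
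For $v\in T^*$, let $\beta_j(v)$ be the proportion of $C\in\binom{T'}{j-1}$ for which $C+v$ is not $\theta$-good.
At most a proportion $y_{1,j}/(1-\theta)$ of the $j$-subsets of $T$ are not $\theta$-good, and $\binom Nj/\binom{|T'|}{j-1}=(1+o(1))N/j$ for $j\le k$.
Thus
\[
 \sum_{v\in T^*}\sum_{j=1}^k\beta_j(v)\le(1+o(1))\frac\Delta{1-\theta}.
\]
Let $j(v)\ge1$ be the largest $j\le k$ with $\beta_j(v)\le0.99$.
Then $u=\sum_{v\in T^*}(k-j(v))$ obeys the stated bound.
Also $\beta_k(v_0)=o(1)$ for the first vertex $v_0$ of $T^*$.
Let $\cL$ consist of the $C\in\binom{T'}{k-1}$ with $C+v_0$ $\theta$-good.

By Lemma~\ref{lem:select}, we can extend the vertices $v\in T^*$ to disjoint $\theta$-good sets of sizes $j(v)$ so that, for every $I$, the rest $W$ of $T''$ has $d_W(\cL)\ge1-\eps_0/3$.
Remove from $W$ a random set of size $|W|\bmod k$.
With positive probability it lies in a member of $\cL$, and $\cL$ keeps density at least $1-\eps_0$.
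Lemma~\ref{lem:PM} partitions what remains into $\theta$-good $k$-sets.
The number of sets used is $|T^*|+\lceil|W|/k\rceil=\lceil(|T''|+u)/k\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The first three subsections prove Proposition~\ref{prop:main}, and the last deduces the theorem.

\subsection{Reduction to two cases}

Let $\gamma=\lim c/s$ and $\kappa=\lim Y/\binom nm$, so that $0\le\kappa\le e^{\gamma-1}$.
Put $\lambda=\lambda_*$ if $\gamma>0$, and $\lambda=-\log(1-\kappa)\le\lambda_*$ if $\gamma=0$.
We first show that the last $\lambda s$ vertices can be absorbed into few $(m+1)$-sets.

\begin{claim}\label{clm:tail}
If $\lambda>0$, there is $N=(\lambda+o(1))s$ with the following property.
If all singletons of $T$ are $\theta$-good, then $T$ can be partitioned into $c_0$ $\theta$-good sets, where $c_0=o(s)$ and $c-c_0\to\infty$.
\end{claim}

\begin{proof}
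Recall that $|\Y_{>m}|=O(\binom nm)$.
If $\gamma>0$, take $N=\lfloor\lambda s\rfloor$.
For each fixed $k$ we have $w_{1,k}=\Theta(s\binom nm)$, so Lemma~\ref{lem:cover} applies with $k\to\infty$ slowly, and gives $c_0=o(s)$.

Let $\gamma=0$.
If $c=O(\sqrt s)$, then $E_2=O(c\omega)$, so $H_2=O(c\omega)$ by Lemma~\ref{lem:est}(iii), and $\kappa=0$.
Hence $c^2/s\to\infty$.
Fix $0<\lambda'<\lambda$ and put $k=\lceil\lambda's/c\rceil$.
Then $Y-\Phi(N_{k+1})=\Omega(\binom nm)$.
This gives $k<m$ by \eqref{eq:extremal}, and then $E_{k+1}=\Omega(\binom nm)$ and $E_k/\binom nm\to\infty$ by Lemma~\ref{lem:est}(iv).
Apply Lemma~\ref{lem:cover} with $N=N_k$ and with $k+1$ in place of $k$.
It gives $c_0\le\lceil(kc+o(c))/(k+1)\rceil$, and $c/k\to\infty$.
Finally let $\lambda'\to\lambda$ slowly.
\end{proof}

When $\lambda>0$ we use this $N$ until the end of Case~1.
Let $T_j$ be the set of the first $j$ vertices of $T$, and let $T_1=\{v^*\}$.

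\begin{lemma}\label{lem:dichotomy}
Along a subsequence, one of the following holds.
\begin{enumerate}
\item[\textup{(P)}] We have $\lambda>0$ and $|\Y_{>m}|=o(\binom nm)$.
Moreover, for some $0\le\ell'<\ell$ with $\ell'=\ell-o(s)$, either $\ell'=0$ or $\F_m(\{\ell',v^*\})$ has density $1-o(1)$ in $U\setminus[\ell]$.
\item[\textup{(Q)}] We have $c=o(s)$, and $\F_m$ has density $1-o(1)$ in $[n-\lceil0.47s\rceil]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda=0$, then (Q) holds, so let $\lambda>0$.
Take the partition $B_1,\ldots,B_{c_0}$ of $T$ into good sets from Claim~\ref{clm:tail}.
Write $c=c_0+c_1+c_2$ with $c_1=\min\{c-c_0,\lfloor\sqrt s\rfloor\}$.
Then $c_1\to\infty$ and $c_2/s\to\gamma$.
If $\gamma<1$, fix $0<\eps<1-\gamma$ and put
\[
 \ell'=\lfloor\ell-\eps s\rfloor,\qquad\mathcal A=\binom{U\setminus[\ell']}m,\qquad
 \Z=\binom{U\setminus[\ell]}{m-2}\setminus\F_m(\{\ell',v^*\}).
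\]
If $\gamma=1$, put $\ell'=0$ and ignore $\mathcal A$ and $\Z$ below.

\medskip\noindent\textbf{Step 1: contracting pairs.}
Delete $2c_2$ random vertices from $U$, leaving $U_0$, and group them into a set $D$ of $c_2$ pairs.
By Lemma~\ref{lem:conc}, we may assume that passing from $U$ to $U_0$ changes by $o(1)$ the densities of $\mathcal A$, $\Z$, and all $\F_{m+1}(B_i)$, $\F_m(T_j)$ and $\F_{m+1}(T_j)$.
Regard the pairs as new vertices and put $V=U_0\cup D$.
For $C\subseteq V$, let $\widehat C\subseteq U$ be obtained by expanding the pairs.
Define
\[
 \cL_j=\Bigl\{C\in\binom V{m-j}:\widehat C\cup T_j\in\F\Bigr\},\qquad
 \mathcal M=\Bigl\{C\in\binom Vm:\widehat C+v^*\in\F\Bigr\}.
\]
Every $m$-subset of $V$ containing a member of $\cL_j$ lies in $\cL_0$.
For fixed $j$, let $p_j=\lim d_V(\cL_j)$ and $q_j=\lim d_U(\F_m(T_j))$.

For fixed $i$, the family $\F_{m+1}(T_i)$ has density at least $1-y_{1,i}=1-O(1/s)$ in $U$.
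If $C\in\binom V{m-j}$ contains $a\ge1$ pairs and $C\cap U_0\in\F_{m+1}(T_{j+a+1})$, then $C\in\cL_j$.
The number of pairs in a random $C$ is asymptotically $\Pi_\gamma$.
Hence $1-p_j=e^{-\gamma}(1-q_j)$, and in the same way $d_V(\mathcal M)=1-o(1)$.
By shiftedness,
\begin{equation}\label{eq:kappa}
 \kappa\ge\lim\frac{|\Y_m|}{\binom nm}\ge\sum_{j\ge0}e^{-\lambda}\frac{\lambda^j}{j!}(1-q_j).
\end{equation}
Since $e^{-\gamma}\kappa\le1-e^{-\lambda}$, we get $\sum_j\lambda^jp_j/j!\ge1$, and so
\begin{equation}\label{eq:pj}
 \sum_{j\ge0}e^{-\lambda_*}\frac{\lambda_*^j}{j!}\,p_j\ge1-\frac1e.
\end{equation}
The $p_j$ are nonincreasing.
If $p_1=0$, then $\gamma=0$ and $p_0=1$, which gives (Q).
Assume that $p_1>0$.

\medskip\noindent\textbf{Step 2: deleting sets while preserving densities.}
We use the idea of Blackwell's approachability strategy \cite{Blackwell}.
List $\mathcal M,\mathcal A,\Z,\cL_0,\cL_1,\ldots,\cL_{\min\{m,N\}}$ as $f_1,f_2,\ldots$, and put
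\[
 \Psi(W)=\sum_i2^{-i}\bigl(d_W(f_i)-d_V(f_i)\bigr)^2\qquad(W\subseteq V).
\]
By Lemma~\ref{lem:select}(i), we can extend $B_1,\ldots,B_{c_0}$ to disjoint members of $\F_{m+1}$, using vertices of $U_0$, so that the rest $W$ of $V$ has $\Psi(W)=o(1)$.
Here $|W|=m(s-c_0)+c_1$.

While $|W|>(m+1)c_1$, put $t=|W|/m$ and, if possible, delete from $W$ a member $A$ of $\cL_0$ with $\Psi(W\setminus A)\le\Psi(W)+t^{-5/4}$.
As $c_1\to\infty$, we have $\Psi(W)=o(1)$ throughout.
If we reached $|W|=(m+1)c_1$, then Lemma~\ref{lem:PM} applied to $\mathcal M$ would give $c_1$ further sets, and expanding the pairs would give an $s$-matching in $\F$.
So the process gets stuck at some $W$, with $t\to\infty$.

Expand $\Psi(W\setminus A)-\Psi(W)$ for a random $m$-set $A\subseteq W$, using Lemma~\ref{lem:var}(iii).
Each density increment $g_i(A)+R_i(A)$ has absolute value at most $1$, so its square is at most $2g_i(A)^2+2|R_i(A)|$.
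It follows that
\[
 \Psi(W\setminus A)-\Psi(W)=g(A)+R(A),\qquad g(W)=0,\quad\E R(A)^2=O(t^{-4}),
\]
for some weights $g_v$.
Since the process is stuck,
\begin{equation}\label{eq:stuck}
 \PP\bigl(A\in\cL_0\text{ and }g(A)\le0\bigr)=O(t^{-3/2}).
\end{equation}

\medskip\noindent\textbf{Step 3: identifying the weights.}
By \eqref{eq:pj} we have $p_0>0.6$, so $g\ne0$.
Rescale $g$ so that
\[
 \max\Bigl\{-\min_vg_v,\ \frac2t\sum_v\min\{g_v^2,1\}\Bigr\}=1,
\]
and put $\bar g_v=\min\{g_v,1\}$.
Sample $m$ vertices of $W$ independently, and let $G$ and $\bar G$ be the sums of $g$ and $\bar g$ over the sample.
As in \cite{Hajek}, obtain $A$ by completing the set of sampled vertices at random to size $m$.
Let $\xi_v$ be the multiplicity of $v$ in the sample minus $\mathbf1_A(v)$.
These integers are exchangeable, sum to zero, and satisfy $\E\xi_v^2\le t^{-2}$.
So $\E(\sum_v\xi_v\bar g_v)^2=O(1/t)$, and with probability $1-O(1/t)$ we have $\xi_v=0$ whenever $g_v>1$.
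Thus $G-g(A)\to0$ in probability.

We have $\Var\bar G\le1/2$ and $\PP(G\ne\bar G)\le1/2$, whereas $\PP(G\ge-1)\ge0.6$ by \eqref{eq:stuck}.
Hence $\E(G-\bar G)=-\E\bar G=O(1)$, and so $\E|G|$ and $\E G_-^2$ are bounded.
Each single summand tends to $0$ in probability, because $m\to\infty$.
By the limit theorem for null arrays \cite[Chapter~15]{Kallenberg}, along a subsequence $G$ converges in law to an integrable, infinitely divisible $X$, and $\E X\le0$.
Its L\'evy measure $\mathsf L$ is the limit of $t^{-1}\sum_v\delta_{g_v}$ away from $0$, and
\[
 t^{-1}\sum_v\min\{g_v^2,1\}\to\sigma^2+\int\min\{x^2,1\}\,\mathsf L(dx).
\]
For fixed $j$, the weight of a random $(m-j)$-subset of $W$ also converges in law to $X$.

Let $Z$ be a set of $\lceil t/\log t\rceil$ vertices of smallest weight, and let $-J\in[-1,0]$ be the limit of the largest weight in $Z$.
Then $\mathsf L$ is supported on $[-J,\infty)$.
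The event $|A\cap Z|=j$ has probability $\Theta((\log t)^{-j})$.
Conditioned on it, $A\setminus Z$ is within $o(1)$ in total variation of a random $(m-j)$-set.
Applying \eqref{eq:stuck} under this conditioning, and also conditioned on $A$ containing a given vertex of minimum weight, we obtain
\[
 p_j\le\PP(X\ge jJ)\quad(j\ge0),\qquad p_1\le\PP\bigl(X\ge-\lim\min_vg_v\bigr).
\]
If $\lim\min_vg_v<0$, this shows that $\PP(X>0)>0$.
Otherwise our normalization makes $X$ nonconstant with no negative jumps, and again $\PP(X>0)>0$.
By \eqref{eq:pj}, Corollary~\ref{cor:rigid} applies to $X-J\Pi_{\lambda_*}$, with the two terms independent.
Hence $J=0$ and $X$ has the law of $r(\Pi_1-1)$.

\medskip\noindent\textbf{Step 4: returning to $\F$.}
Now $p_j\le1-1/e$ for all $j$, so equality holds by \eqref{eq:pj}.
Then $1-q_j=e^{\gamma-1}\ge\kappa$, and \eqref{eq:kappa} gives $|\Y_{>m}|=o(\binom nm)$.
This proves (P) if $\gamma=1$, so let $\gamma<1$.

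The set $K=\{v\in W:g_v>r/2\}$ has size $(1+o(1))t$.
The contribution to $G$ from outside $K$ has a limit with no jumps and no Gaussian part, which must be the constant $-r$.
By \eqref{eq:stuck}, almost all members of $\cL_0$ in $W$ meet $K$, and hence so do almost all members of $\cL_1$.
As $p_1=1-1/e$, almost all $(m-1)$-subsets of $W$ meeting $K$ lie in $\cL_1$.

Since $d_W(\mathcal A)=e^{\eps-1}+o(1)$, at most $(1-\eps+o(1))t$ vertices of $W$ lie in $D\cup[\ell']$.
So $K'=K\setminus(D\cup[\ell'])$ has at least $\eps t/2$ vertices.
Choose $v\in K'$ and $C\in\binom{W\setminus\{v\}}{m-2}$ at random.
The law of $C+v$ has density $O(|(C+v)\cap K|)$ with respect to the uniform law, and this density has bounded second moment.
By Cauchy--Schwarz, $C+v\in\cL_1$ with probability $1-o(1)$.
As $v>\ell'$, this event implies $C\notin\Z$.
Hence $d_W(\Z)=o(1)$, and therefore $d_U(\Z)=o(1)$.
Letting $\eps\to0$ slowly gives (P).
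\end{proof}

\subsection{Case 1: (P) holds}

Put $L=[\ell-1]$ and $R=[n]\setminus L$.
Let $f_0$ be the indicator of $\Y$ on $\binom R{m+1}$, and let $f_1(C)=s^{-1}|\{i\in L:C+i\in\Y\}|$ for $C\in\binom R{m-1}$.
With $\Delta=s^2d_R(f_0)+s\,d_R(f_1)$, we have $|\cP\setminus\F|=\Omega(\Delta\omega)$.

Let $a_j$ be the proportion of the sets with $j$ elements in $L$ and $m-2j$ in $R$ that lie in $\F$.
As $\F$ is closed under taking supersets,
\begin{equation}\label{eq:Pgain}
 |\F\setminus\cP|=O(\omega)\Bigl(sa_0+\frac\ell sa_1+\frac1s\max_{j\ge2}a_j\Bigr).
\end{equation}
We show that the bracket is $o(\Delta)$.
By extremality this forces $\F=\cP$.

Let $A\in\F$ be counted by $a_j$.
Its complement splits into $\ell-1-j$ sets of size $m$ meeting $L$ once and $c+j$ subsets of $R$ of size $m+1$.
Some part must be missing from $\F$.
Averaging over such partitions gives
\begin{equation}\label{eq:Pdefect}
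 d_{R\setminus A}(f_0)+d_{R\setminus A}(f_1)\ge1/s.
\end{equation}
By Markov's inequality $a_j\le\Delta$, which handles the last term of \eqref{eq:Pgain}.

\medskip\noindent\textbf{Subcase 1a: $\Delta=o(1)$.}
All degrees of $f_1$ are $O(s\,d_R(f_1))=o(1)$.
By Lemma~\ref{lem:var}(i) and (ii), both terms in \eqref{eq:Pdefect} have variance $o(\Delta/s^3)$ for a random $A$ with the given intersection sizes.
Their means are $o(1/s)$, so $a_0,a_1=o(\Delta/s)$ by Chebyshev's inequality.

\medskip\noindent\textbf{Subcase 1b: $\Delta=\Omega(1)$.}
Put $V=U\setminus[\ell]$, and note that $d_V(\F_r(i))\ge d_R(\F_r(i))-o(1)$ for $i\in L$ and $r\le m$.
Fix $0<\eps\le1/3$.
Call $i$ \emph{weak} if $\ell'<i<\ell$ and $d_V(\F_m(i))<\eps$, and let $u$ be the number of weak vertices.
Then $u\le2\Delta$ and $u=o(s)$.

\begin{claim}\label{clm:P}
For large $s$ the following hold.
\begin{enumerate}
\item $d_V(\F_m(\ell))<\eps$.
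\item If $u+1\le\ell'$, then $d_V(\F_{m-1}(u+1))<\eps$.
\item A random $(u+1)m$-subset of $V$ can be partitioned into members of $\F_m$ with probability at most $e^{-\Omega(s)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Give weight $2$ to the vertices of $L$ that are not weak, and weight $1$ to all other vertices.
The total weight is $(m+1)s-(u+1)$.
Since $|\Y_{>m}|=o(\binom nm)$, every $\F_{m+1}(v)$ with $v\in T$ has density $1-o(1)$ in $U$.
Claim~\ref{clm:tail} therefore partitions $T$ into $0.99$-good sets $B_1,\ldots,B_{c_0}$, and $d_V(\F_{m+1}(B_i))\ge0.9$ for each of them.

Suppose that one of the assertions fails.
Apply Lemma~\ref{lem:select} on $V$ to the families $\F_{m+1}(B_i)$ and to the families $\F_m(i)$ with $\ell'<i<\ell$ not weak.
If (i) fails, then $u=0$, and we add the family $\F_m(\ell)$.
If (ii) fails, we add $\F_{m-1}(1),\ldots,\F_{m-1}(u+1)$ instead.
If (iii) fails, we take the random set in (iii) as $C_1$.
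In each case we obtain $o(s)$ disjoint members of $\F$, of which $u+1$ have weight $m$ and the others have weight $m+1$.
They cover $T$ and all vertices of weight $2$ beyond $\ell'$.

Let $W$ be the set of uncovered vertices of weight $1$.
Only $o(s)$ of them lie outside $V$.
So by Lemma~\ref{lem:select}(ii) we may assume that $\F_{m+1}(v^*)$ and, if $\ell'>0$, also $\F_m(\{\ell',v^*\})$ have density greater than $1-\eps_0/2$ in $W$.
Suppose that $b$ vertices of weight $2$ are uncovered and that $s'$ sets are still needed.
Then $2b+|W|=(m+1)s'$ and $s'-b\ge c-c_0\ge0$.
Split $W$ at random into parts of sizes $(m+1)(s'-b)$ and $(m-1)b$.
By Markov's inequality, for some split Lemma~\ref{lem:PM} applies to the two families in their respective parts.
Adding the $b$ remaining vertices to the resulting $(m-1)$-sets completes an $s$-matching, a contradiction.
\end{proof}

If $\ell a_1/s=\Omega(\Delta)$, then $\Delta=O(1)$, $\ell=\Omega(s)$ and $a_1=\Omega(1)$.
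By shiftedness, $d_V(\F_{m-1}(i))=\Omega(1)$ for the first $\Omega(s)$ vertices $i$.
This contradicts (ii) for small $\eps$.
Hence $\ell a_1/s=o(\Delta)$.

By (i), $d_V(\F_m(\ell))=o(1)$.
Put $a=d_V(\F_m)$.
Then $a=o(1)$ and $sa_0\le sa+o(1)$, so it remains to exclude $sa=\Omega(\Delta)$.
In that event $u+1=O(sa)$, and we delete $u+1$ members of $\F_m$ from $V$ in turn.
Suppose that the current set $W$ has $a/2\le d_W(\F_m)\le2a$ and $d_W(\F_m(\ell))=o(1)$.
By shiftedness, all degrees of $\F_m$ in $W$ are $o(1)$.
By Lemma~\ref{lem:var} and Chebyshev's inequality, at least a proportion $a/4$ of the $m$-subsets of $W$ are members of $\F$ whose deletion changes the first density by $o(1/s)$ and the second by $O(1/(s\sqrt a))$.
Over $O(sa)$ steps these changes add up to $o(a)$ and $O(\sqrt a)$, so both conditions persist.
The probability in (iii) is thus at least $(a/4)^{u+1}=e^{-o(s)}$, a contradiction.
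Therefore $\F=\cP$ in Case~1.

\subsection{Case 2: (Q) holds}

We first choose $N$ to fit $\F$, using random disjoint sets and Hall's theorem in the manner of Frankl \cite{Frankl13}.
Put $N^*=\lfloor s/2\rfloor$, $V=[n-N^*]$ and $v_j=n-N^*+j$.
The sets with $m-1$ elements in $V$ and one in $\{v_j:j\le0.02s\}$ form a positive proportion of the $m$-sets in (Q).
Hence $d_V(\F_m(v_1))=1-o(1)$.

Take $q=\lfloor0.8s\rfloor$ random disjoint $(m-1)$-subsets of $V$, called \emph{columns}.
Let $\xi\le N^*$ be largest such that $v_1,\ldots,v_\xi$ can be completed to members of $\F_m$ by distinct columns.
Put $\delta=\sqrt{(c+1)/s}=o(1)$, let $x_0$ be the largest integer with $\PP(\xi\ge x_0)\ge\delta$, and set
\[
 N=N^*-x_0,\qquad\mu=\binom{n-N}{m-1}=\Theta(\omega).
\]
All notation from Section~\ref{sec:setup} now refers to this $N$.
For $|N'-N|=o(s)$ we have $\Phi(N')-\Phi(N)=(1+o(1))(N'-N)\mu$.
Call $B\subseteq T$ \emph{$(i,z)$-usable} if $d_U(\F_{m+i}(B))\ge z/(\delta s)$.

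\begin{claim}\label{clm:NC}
Let $j>i\ge1$ and $p,z\ge0$ with $p+iz\le c$.
Then $T$ cannot be partitioned into $p$ good sets and $z$ $(i,z)$-usable sets of size $j$.
In particular, $N\ge c+1$.
\end{claim}

\begin{proof}
Suppose that it can.
If $z>0$, take $\lfloor0.1s\rfloor$ further random columns of size $m+i-j$.
By Lemma~\ref{lem:conc}, each usable set is completed to a member of $\F$ by at least $z$ of them, except with probability $ze^{-\Omega(z/\delta)}=o(\delta)$.
Apply Lemma~\ref{lem:select} to all the columns, to the families $\F_{m+1}(B)$ of the $p$ good sets, and to the complement of $\F_m(v_1)$.
Since $\delta\ge s^{-1/2}$, with positive probability these steps succeed and $\xi\ge x_0$.

We then have $x_0+p+z$ disjoint members of $\F$ covering $[n]\setminus V$.
At least $m(s-x_0-p-z)$ vertices remain, and $\F_m(v_1)$ has density at least $1-\eps_0$ on them.
Lemma~\ref{lem:PM} completes an $s$-matching, a contradiction.
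The last assertion follows because singletons are good.
\end{proof}

\begin{claim}\label{clm:layer}
We have $Y\ge\Phi(N)+|\Y_{>m}|+\Omega(sy_{0,0}\mu)-o(\mu)$.
\end{claim}

\begin{proof}
Let $Z_j$ count the columns in $\F_m(v_j)$, and put $Z=Z_{x_0+1}$ and $b_j=\binom{v_j-1}{m-1}$.
Classifying sets by their largest element gives
\[
 |\F_m|\le\binom{n-N}m+\E\Sigma,\qquad\Sigma\coloneqq\frac1q\sum_{j\le N^*}b_jZ_j-\sum_{j\le x_0}b_j.
\]
The $Z_j$ are nonincreasing and the $b_j$ are increasing.
Also $b_j\le2b_1$, and
\[
 \sum_{j\ge i}b_j\le(e^{1/2}-1+o(1))sb_i\le0.85qb_i.
\]
So $\Sigma\le2b_1Z$ always.
If $\xi\le x_0$, then Hall's theorem and the nesting of the families $\F_m(v_j)$ give $i\le x_0+1$ with $Z_i\le x_0+1-i$.
In this case $\Sigma\le0.85b_iZ_i-(x_0+1-i)b_i\le-0.15b_1Z$.

By Lemma~\ref{lem:var}(i) and Cauchy--Schwarz, $\Var Z\le2\E Z$.
As $\PP(\xi>x_0)<\delta$, we get
\[
 \E\Sigma\le-0.15b_1\E Z+3b_1\bigl(\delta\E Z+\sqrt{2\delta\E Z}\bigr)\le-0.1b_1\E Z+O(\delta\mu).
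\]
Every layer of $\F$ below $m$ has density at most $d_V(\F_{m-1})\le\E Z/q$.
Hence $|\F_{\le m}|-\binom{n-N}m$ is at most $-\Omega(\mu\E Z)+o(\mu)$.
It is also at most $-y_{0,0}w_{0,0}+O(\mu\E Z)$, since only $O(\mu\E Z)$ members of $\F_m$ meet $T$.
A convex combination of these bounds eliminates $\E Z$, and $w_{0,0}=\Theta(s\mu)$.
\end{proof}

Next we show that, for some $1\le k\le m+1$, with $k\le2$ if $c$ is bounded,
\begin{equation}\label{eq:target}
 N=N_k,\quad sy_{0,0}+cy_{1,k}=o(1),\quad w_{1,k}=\Omega(c\mu),\quad
 \sum_{i\ge1}i\widetilde M_i=o(\min\{w_{0,0},w_{1,k}\}).
\end{equation}
As in \cite{KS1,CKSW}, one part of the task is to exclude the values of $N$ between two candidates.

\medskip\noindent\textbf{Subcase 2a: $c$ is constant.}
Here $H_2=o(\mu)$, so \eqref{eq:extremal} and Claim~\ref{clm:layer} give $N\le2c+1$ and
\begin{equation}\label{eq:bounded}
 |\Y_{>m}|+\Omega(sy_{0,0}\mu)\le(2c+1-N+o(1))\mu.
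\end{equation}
If $N=2c+1$, then \eqref{eq:target} holds with $k=2$, or with $k=1$ when $c=0$.
Otherwise $z=N-c$ lies in $[1,c]$.
By Claim~\ref{clm:NC}, the graph of $(1,z)$-usable pairs has no $z$-matching.
Each non-edge contributes $(1-o(1))\mu$ to $|\Y_{m+1}|$, so there are at most $c-z+1$ non-edges.
A maximal matching leaves at least $\binom{c-z+2}2$ non-edges, which forces $z=c$.
A $1$-factorization of $K_{2c}$ then shows that there are at least $2c-1$ non-edges.
So $c=1$ and $N=2$, and the sets of type $(1,2)$ use up the right side of \eqref{eq:bounded}.
Thus \eqref{eq:target} holds with $k=1$.

\medskip\noindent\textbf{Subcase 2b: $c\to\infty$.}
By \eqref{eq:extremal} and the two claims, $N_1\le N\le N_{m+1}$.
So we can write $N=N_k+x$ with $1\le k\le m+1$ and $x/c\to\tau\in[0,1)$.
The integer $x$ may be negative.

We first show that
\begin{equation}\label{eq:wk}
 w_{1,k}\ge2c\mu.
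\end{equation}
This is clear for $k\le2$.
For $k\ge3$, comparison with $\Q_{k-1}$ gives $H_{k-1}\ge(1-o(1))c\mu$.
If $E_{k-1}\le0.8c\mu$, then Lemma~\ref{lem:est}(iii) would give $H_{k-1}\le(0.8/0.88+o(1))c\mu$.
So $E_{k-1}>0.8c\mu$, and Lemma~\ref{lem:est}(ii) gives $w_{1,k}\ge(e-o(1))E_{k-1}$.
This proves \eqref{eq:wk}.

By Claim~\ref{clm:layer} and Lemma~\ref{lem:est}, we have $|\Y_{>m}|\le O(E_k)+o(c\mu)=o(w_{1,k})$.
So Lemma~\ref{lem:cover} applies with $\theta=0.01$.
Take $\Gamma$, $T'$ and $u=o(c)$ from that lemma, and put
\[
 z=N+u-kc=x+u+1.
\]
Since $T$ has no partition into at most $c$ good sets, $z\ge1$.

Let $1\le i\le\sqrt c$, fix $\eta>0$, and take $\lfloor(1-\eta)|T'|/(ik+1)\rfloor$ random disjoint $(ik+1)$-subsets of $T'$.
With probability $1-e^{-\Omega(c)}$, removing any $z$ of them from $T$ leaves a set with a partition into at most $c-iz$ good sets.
By Claim~\ref{clm:NC}, at most $z-1$ of them are then $(i,z)$-usable.
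The density of usable sets in $T$ is at most their density in $T'$, and $z/(\delta s)=o(z/c)$.
Averaging and letting $\eta\to0$, we obtain
\begin{equation}\label{eq:ai}
 a_i\coloneqq1-y_{i,ik+1}\le\frac{ik+1}N\bigl(z-1+o(z)\bigr)\qquad\text{uniformly for }1\le i\le\sqrt c.
\end{equation}
We combine this with
\begin{equation}\label{eq:upper}
 |\Y_{>m}|\ge\Gamma+\sum_{i\ge1}(1-a_i)\widetilde M_i.
\end{equation}

If $k=m+1$, then $M_1=0$.
If $k\le m$, then \eqref{eq:ai} gives $1-a_1=\Omega(1)$, while Lemma~\ref{lem:est}(iv) for $k+1$ gives $|\Y_{>m}|\le O(c\mu)+o(M_1)$.
In both cases $M_1=O(c\mu)$.
This excludes $k=1$, for which $M_1=\binom N2\mu$.
By Lemma~\ref{lem:est}(ii) and (iii), both at $N$ and at $N_k$,
\begin{equation}\label{eq:decay}
 M_i\le\frac{O(1)^i}{(2i)!}M_1,\qquad M_1=O(c\mu).
\end{equation}

Suppose that $\tau>0$, so that $k\le m$.
Let $\beta_i=\lim M_i(N_k)/(c\mu)$.
By \eqref{eq:ai} and Lemma~\ref{lem:est}(ii), for fixed $i$,
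\[
 \frac{(1-a_i)\widetilde M_i}{c\mu}\ge\beta_i\Bigl(1+\frac\tau k\Bigr)^{ik}(1-i\tau)_+-o(1)\ge\beta_i(1-i^2\tau^2)_+-o(1).
\]
Also $H_k/(c\mu)\to\sum_{i\ge1}\beta_i$ and $H_{k+1}=o(c\mu)$.
Comparison with $\Q_k$ and $\Q_{k+1}$ therefore yields
\[
 \tau+\sum_{i\ge1}\beta_i(1-i^2\tau^2)_+\le\min\Bigl\{\sum_{i\ge1}\beta_i,\ 1\Bigr\}.
\]
The second bound gives $\beta_1\le1/(1+\tau)$, so $\beta_{i+1}\le0.15\beta_i$ by Lemma~\ref{lem:est}(iii).
The first then gives the contradiction
\[
 \tau\le\sum_{i\ge1}\beta_i\min\{1,i^2\tau^2\}\le\beta_1\tau\Bigl(\tau+\sum_{i\ge2}i(0.15)^{i-1}\Bigr)\le\tau\,\frac{\tau+0.39}{1+\tau}<\tau.
\]

Hence $\tau=0$.
Put $I=\sqrt{c/(|x|+u+1)}\to\infty$.
By \eqref{eq:decay}, the terms with $i>I$ contribute $o((|x|+u+1)\mu)$ to $H_k$.
For $i\le I$, we use the identity $\widetilde M_i(N')-\widetilde M_i(N'-1)=\frac{ik+1}{N'}M_i(N')$ and Lemma~\ref{lem:est}(ii) to get
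\[
 \widetilde M_i(N)-\widetilde M_i(N_k)=(1+o(1))\,x\,\frac{ik+1}NM_i.
\]
This cancels the contribution of $x$ to \eqref{eq:ai}, and \eqref{eq:upper} becomes
\[
 |\Y_{>m}|\ge\Gamma+H_k-O(uM_1/c)-o((|x|+u+1)\mu).
\]
Lemma~\ref{lem:cover} gives $u\le1.1c\Gamma/w_{1,k}$.
So $uM_1/c=o(\Gamma)$, and $u\mu\le0.55\Gamma$ by \eqref{eq:wk}.
Comparing with $\Q_k$ through Claim~\ref{clm:layer}, we obtain
\[
 x\mu+(1-o(1))\Gamma+\Omega(sy_{0,0}\mu)\le o((|x|+1)\mu).
\]
This excludes $x>0$.
It also excludes $x<0$, since $z\ge1$ then gives $|x|\mu\le u\mu\le0.55\Gamma$.
Thus $x=0$, $\Gamma=o(\mu)$ and $sy_{0,0}=o(1)$.
With \eqref{eq:wk} and \eqref{eq:decay}, this proves \eqref{eq:target}.

\medskip\noindent\textbf{The exact comparison.}
Assume \eqref{eq:target}, and put $a_i=1-y_{i,ik+1}$ for $0\le i\le c$.
Since $d_U(\F_{m-1})\le a_0$,
\begin{equation}\label{eq:Qgain}
 |\F\setminus\Q_k|\le a_0\bigl(\Phi(N)+O(\mu)\bigr)+\sum_{i\ge1}a_i\widetilde M_i
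 \le0.66\,a_0w_{0,0}+\sum_{i\ge1}a_i\widetilde M_i.
\end{equation}
Let $A$ have type $(i,ik+1)$.
Its complement splits into $c-i$ sets of type $(1,k)$ and $s-1-c+i$ sets of type $(0,0)$.
Write $y_{0,0}(A)$ and $y_{1,k}(A)$ for the missing proportions among the sets of these types that avoid $A$.
If $A\in\F$, then $s\,y_{0,0}(A)\ge0.9$ or $(c-i)y_{1,k}(A)\ge0.1$, the second option being absent when $i=c$.

Take $A$ at random, and apply Lemma~\ref{lem:var}(i) and Chebyshev's inequality.
Both quantities have mean $o(1)$.
The first event has probability at most $1.25y_{0,0}$.
For $1\le i<c$, the product case of the lemma applies with $(c-i)^2\rho^2\le i+1$, so the second event has probability $O(iy_{1,k})$.
For $i=0<c$, at least a third of the $k$-subsets of $T$ avoid a given vertex.
So $y_{1,k}(A)\le3y_{1,k}(A\cap U)$, and the second event has probability $O(c^2y_{1,k}/s^2)$.
Inserting these bounds on $a_i$ into \eqref{eq:Qgain} and using \eqref{eq:target}, we get
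\[
 |\F\setminus\Q_k|\le0.9\,(y_{0,0}w_{0,0}+y_{1,k}w_{1,k})\le0.9\,|\Q_k\setminus\F|.
\]
Hence $\F=\Q_k$.
This finishes Case~2 and the proof of Proposition~\ref{prop:main}.

\subsection{Equality cases}

The shift $S_{ij}$ replaces a member $C+j$ by $C+i$, where $i,j\notin C$, whenever $C+i$ is absent.
It preserves size and does not increase $\nu$, and repeated shifts with $i<j$ lead to a shifted family \cite{Frankl87}.
We need to undo shifts.
A lemma of the following kind is also used in \cite{CKSW}.

\begin{lemma}\label{lem:unshift}
Let $m\ge3$ and $s\ge4$.
Let $\mathcal K$ be a copy of $\cP$, or a copy of $\Q_k$ with $\ell\ge4$.
If $\nu(\G)<s$ and $S_{ij}(\G)=\mathcal K$, then $\G$ is isomorphic to $\mathcal K$.
\end{lemma}

\begin{proof}
Call $C\subseteq[n]\setminus\{i,j\}$ \emph{pivotal} if $C+i\in\mathcal K$ and $C+j\notin\mathcal K$.
For each pivotal $C$, the family $\G$ contains exactly one of these two sets, and elsewhere it agrees with $\mathcal K$.
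It suffices to show that the choice between $i$ and $j$ is always the same.

If pivotal sets exist, then $i$ is heavier than $j$ by one, and $C$ is pivotal exactly when the weight of $C+i$ equals the threshold.
Let $V$ be the lighter class for $\cP$ and the heavier class for $\Q_k$, with $i$ and $j$ removed.
All sets in $\binom V{m-1}$ are pivotal.
Let $C$ be pivotal, and let $C'\in\binom V{m-1}$ avoid $C$.
The complement of $C\cup C'\cup\{i,j\}$ has weight $s-2$ times the threshold, and it splits into $s-2$ members of $\mathcal K$.
For $\cP$, put its heavy vertices into different parts.
For $\Q_k$, put its light vertices into at most $c$ parts, $k$ to a part.
As $\nu(\G)<s$, the sets $C$ and $C'$ make the same choice.
Every pivotal $C$ avoids some such $C'$, and the Kneser graph on $\binom V{m-1}$ is connected.
\end{proof}

Formula \eqref{eq:formula} is known for $m\le2$.
If Theorem~\ref{thm:main} were false, there would be extremal families $\G$ with $s\to\infty$ and $m\ge3$ that are not isomorphic to any candidate.
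By Theorem~\ref{thm:CKSW}, $m\to\infty$.
If $\emptyset\in\G$, replace it by a missing singleton, as in \cite{CW2}.
The new family is extremal, and it is not a candidate because it contains a singleton.
So assume $\emptyset\notin\G$, and shift $\G$ to a shifted family $\F$.
Adding supersets of nonempty members creates no $s$-matching, so $\F$ is closed under taking supersets.
Proposition~\ref{prop:main} and Lemma~\ref{lem:unshift} now show that $\G$ is isomorphic to a candidate.
This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:transition}}\label{sec:cor}

We may assume that $\eps$ is small, and we argue along a sequence with $s,m\to\infty$.
For $c\ge1$, $1\le k\le m$ and $N_k\le s$,
\begin{equation}\label{eq:Ek}
 E_k=\binom{kc+1}{k+1}\binom{n-N_k}{m-k}=s\Bigl(\frac cs\Bigr)^{k+1}e^{O(k)}\binom nm.
\end{equation}

Let $c\ge(\lambda_*+\eps)s/K$, and suppose that some $\Q_k\ne\cP$ is extremal.
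By Proposition~\ref{prop:main}, $c=o(s)$.
Then \eqref{eq:extremal} gives $N_k\le(\lambda_*+o(1))s$, so $k\le(1-\eps)K$.
Now \eqref{eq:Ek} gives $E_k\ge s^{\eps-o(1)}\binom nm$, contrary to \eqref{eq:extremal}.
The first assertion follows by Theorem~\ref{thm:main}.

Let $c\le(\lambda_*-\eps)s/K$.
If $c$ is bounded, then $|\Q_2|>|\cP|$, so assume $c\to\infty$.
Put $k=\min\{m+1,\lceil(1+\eps)K\rceil\}$, so that $N_k\le(\lambda_*-\eps/2)s$.
Either $k=m+1$ and $E_k=0$, or $K=\log s/\log\log s$ and $E_k=o(\binom nm)$ by \eqref{eq:Ek}.
Lemma~\ref{lem:est}(iv) gives $Y\le(1/e-\Omega(1))\binom nm$.
The corresponding quantity for $\cP$ is $(1/e+o(1))\binom nm$, so $\cP$ is not extremal.\qed

\appendix
\section{Technical estimates for Sections~\ref{sec:ID} and~\ref{sec:setup}}

\begin{proof}[Proof of Claim~\ref{clm:negative}]
Rescale so that $x=-1$ and $J\ge1$.
Let $\bar u,\bar p,\bar\alpha,\bar h$ be the parameters of $X-1$, and put $d=\bar u-u$ and $\eta=\eta_{-1}\in[0,d]$.
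Inequality \eqref{eq:first-order} reads
\begin{equation}\label{eq:A1}
 \frac{z\alpha d}{u^2}+\frac{Jhd}p+(1-h)\eta\le\alpha.
\end{equation}
Note that $h+(1-h)p=\alpha$.
If $\bar u=1$, then $d=p$ and $\eta=p-\E X_+$.
Now \eqref{eq:A1} and the strict convexity of $h$ give $\E X_+\ge z\alpha p/u^2>zh$, contrary to $\Lambda(X)\le0$.
So $\bar u<1$, and
\[
 \Lambda(X-1)-\Lambda(X)=z(h-\bar h)+J\bar h\log(p/\bar p)+(1-\bar h)\eta-p-u\bar h.
\]
If $d=0$, this equals $-\alpha<0$.

Let $d>0$ and put $\theta=u^2(h-\bar h)/(\alpha d)$, which lies in $(0,1]$ by convexity.
The derivative of $-\log(1-u)$ with respect to $1/h(u)$ is $\alpha/p-2+p/\alpha$.
It decreases with $u$, because $\alpha/p>1$ does.
Hence $\bar h\log(p/\bar p)\le\theta hd/p$, and in particular $\bar h\le\theta h$.
Eliminating $z$ by means of $\theta$ times \eqref{eq:A1}, we find that $\Lambda(X-1)-\Lambda(X)$ is at most
\[
 J\Bigl(\bar h\log\frac p{\bar p}-\frac{\theta hd}p\Bigr)+\eta(1-\theta+\theta h-\bar h)+\theta\alpha-p-u\bar h.
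\]
This is largest at $J=1$ and $\eta=d$, where it equals $\bar h\log(p/\bar p)+\theta\alpha\bar p/p-\bar\alpha$.
The inequality $\log y\le(y-1/y)/2$ for $y\ge1$ gives
\[
 \theta\alpha=\frac ud\log\frac{\bar u}u+\frac u{\bar u}(\bar\alpha-1)\le\frac{u\bar\alpha+d/2}{\bar u},\qquad
 \log\frac p{\bar p}\le\frac{d(1+\bar p)}{2p\bar p}.
\]
Using $\bar u\bar h=\bar\alpha-\bar p$ and $\bar up-u\bar p=d$, we conclude that
\[
 \Lambda(X-1)-\Lambda(X)\le\frac d{\bar up}\Bigl(\frac{(\bar\alpha-\bar p)(1+\bar p)}{2\bar p}+\frac{\bar p}2-\bar\alpha\Bigr)
 =\frac d{2\bar up}\Bigl(\frac{\bar u\bar\alpha}{\bar p}-1\Bigr)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Put $r=m+i-j\le m$.
The ratio in (i) is $\frac{N-j}{j+1}\cdot\frac r{n-N-r+1}$.
For (ii), a unit change of $N$ multiplies $\binom{n-N}r$ by $1+O(1/s)$, and
\[
 \binom{N'}j\Big/\binom Nj=\Bigl(\frac{N'}N\Bigr)^j\prod_{a=0}^{j-1}\frac{1-a/N'}{1-a/N}.
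\]
For (iii), if $M_{i+1}\ne0$ then
\[
 \frac{M_{i+1}}{M_i}=\frac{(N-ik-1)_k}{(ik+2)\cdots(ik+k+1)}\cdot
 \binom{n-N}{m-1-(i+1)(k-1)}\Big/\binom{n-N}{m-1-i(k-1)}.
\]
The falling factorial and the ratio of binomial coefficients both decrease with $i$.
Comparing with $i=0$, and keeping only the first two factors of the denominator, gives (iii).

For (iv), parts (i) and (ii) give $E_{j+1}=O(c/s)E_j$ whenever $N_{j+1}\le s$.
Let $d\ge0$ be least such that $E_{k+d}\le c\omega$ or $N_{k+d}>0.9s$.
Then $k+d\le m+1$.
If $d\ge1$, then $E_k\ge2^{d-1}c\omega\ge dc\omega$.
If $N_{k+d}>0.9s$, this gives $E_k=\Omega(\binom nm)$, and (iv) follows from the first inequality in \eqref{eq:extremal}.
Otherwise $k+d\ge2$, since $E_1=\Theta(c^2\omega)$.
Parts (i) and (iii) then give $H_{k+d}=O(E_{k+d})$, and so
\[
 Y\le\Phi(N_{k+d})+H_{k+d}\le\Phi(N_k)+O(dc\omega+E_{k+d})=\Phi(N_k)+O(E_k).\qedhere
\]
\end{proof}

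\end{document}
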